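# A short proof of strong unique continuation for fractional Schrödinger equations with Hardy potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rüland's strong unique continuation theorem for $(-\Delta)^su=Vu$ with scaling-critical and rough potentials. We test the equation against Gaussians, take a Mellin transform, and bound one quotient of Gamma functions. The proof uses no extension problem, regularity theory, doubling inequality, blow-up or weak unique continuation. It works for all $n\ge1$ and $0<s<1$, and near the origin it needs only $|V|\le A|x|^{-2s}$, with $A$ arbitrary.

## 1. Introduction

Throughout, $n\ge 1$, $0<s<1$, $B_r=\{x\in\mathbb R^n:|x|<r\}$, and functions may be complex valued. We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. For $u\in L^2(\mathbb R^n)$, $(-\Delta)^su$ is the tempered distribution with Fourier transform $|\xi|^{2s}\hat u$.

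We call $u$ *flat* if it vanishes to infinite order at $0$, that is, if $\int_{B_r}|u|^2=O(r^m)$ as $r\to0$ for every $m$. Summing over dyadic annuli then gives $|x|^{-m}u\in L^2(B_1)$ for every $m$.

**Rüland's theorem** [12, Proposition 1.1]. *Let $u\in H^s(\mathbb R^n)$ be a weak solution of $(-\Delta)^su=(V_1+V_2)u$ in $\mathbb R^n$, where*
$$V_1=|x|^{-2s}h(x/|x|),\quad h\in L^\infty,\qquad |V_2|\le c|x|^{-2s+\epsilon},\quad \epsilon>0.$$
*If $s<\frac12$, assume in addition one of the following:*

- *$V_2\in C^1(\mathbb R^n\setminus\{0\})$ and $|x\cdot\nabla V_2|\lesssim|x|^{-2s+\epsilon}$;*
- *$s\ge\frac14$ and $V_1=0$.*

*If $u$ is flat, then $u=0$.*

We prove a stronger statement.

**Theorem 1.** *Let $V$ be measurable and suppose that, for some $A,N\ge0$,*
$$|V(x)|\le A|x|^{-2s}(1+|x|)^N. \tag{1}$$
*If $u\in L^2(\mathbb R^n)$ is flat and $(-\Delta)^su=Vu$ in the sense of distributions on $\mathbb R^n$, then $u=0$.*

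Flatness gives $Vu\in L^2_{\rm loc}$, so the equation makes sense. Every case of Rüland's theorem follows by taking $A=\|h\|_\infty+c$ and $N=\epsilon$.

### Earlier work

Fall and Felli [3] treated $V=\lambda|x|^{-2s}+V_2$, with $\lambda$ below the Hardy constant and $V_2$ differentiable and subcritical. They used the Caffarelli–Silvestre extension, a frequency function and blow-up.

Rüland [12] also works with the extension. Her proof combines several Carleman estimates, trace inequalities, a doubling inequality and blow-up. It ends with a weak unique continuation theorem, proved by a regularity bootstrap.

By related methods, García-Ferrero and Rüland [5, Theorem 1] treated $u\in H^{2s}$ and $|V|\le A|x|^{-2s}$, with $A$ arbitrary if $s>\frac12$ and small if $s=\frac12$. For $\frac14<s<\frac12$ they require a subcritical bound.

Seo [13] proved weak unique continuation without the extension. Recently Prasad [10] proved strong unique continuation without it, for $n\ge3$, all $s$, and $V\in L^{n/(2s)}_{\rm loc}$. His proof uses the endpoint estimates of Jerison–Kenig and Stein [8], complex interpolation, analyticity of $s$-harmonic functions, and weak unique continuation. His class of potentials and ours are not comparable. In particular, his contains no nonzero $V_1$.

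Short direct arguments are known under hypotheses stronger than flatness: vanishing on an open set [2, 11], or a Carleman-type moment condition [6].

### What is new

The main contribution is the proof, which is complete in Sections 2–4 and has no case distinctions in $s$, $n$ or $V$. It rests on one $L^2$ Carleman inequality for $(-\Delta)^s$ itself, whose constant tends to zero for every $s$. The inequality is applied directly to the solution, without a cutoff.

To my knowledge, the statement of Theorem 1 is also new for $s\le\frac12$, since it requires no homogeneity, differentiability or smallness of $V$. Section 5 adds a local version, which is not needed for Rüland's theorem.

### Borrowed ideas and standard facts

Proving Carleman inequalities with power weights through spherical harmonics and the Mellin transform is classical; see Amrein–Berthier–Georgescu [1] and Jerison–Kenig [8]. For large inverse-square potentials when $s=1$, see Pan [9]. The multiplier in (9) below is known from work on Hardy inequalities [7, 15]. We derive it because we need it far outside its usual strip of validity. Moments of the heat flow have been used in nonlocal uniqueness problems, for example in [4].

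Besides Plancherel's theorem, the identity theorem and Euler's Beta integral, we use two textbook facts [14, Chapter IV, §§2–3].

**(S)** $L^2(S^{n-1})$ has an orthonormal basis $\mathcal P$ consisting of real homogeneous harmonic polynomials. For $n=1$, take counting measure on $\{\pm1\}$ and $\mathcal P=\{1/\sqrt2,\ x/\sqrt2\}$.

**(H)** (Hecke's identity.) If $P\in\mathcal P$ has degree $k$ and $t>0$, then
$$\int e^{-ix\cdot\xi}P(\xi)e^{-t|\xi|^2}d\xi=(4\pi)^{n/2}(-2i)^k\,(4t)^{-k-n/2}P(x)e^{-|x|^2/(4t)}.$$

## 2. The Carleman inequality and the proof of Theorem 1

Put
$$\|v\|_\tau^2=\int_{\mathbb R^n}|x|^{-2\tau}|v(x)|^2\,\frac{dx}{|x|^n}.$$
If $u\in L^2$ is flat, then $\|u\|_\tau<\infty$ for all $\tau\ge0$.

**Proposition 2.** *There are constants $\delta_m\to0$, depending only on $m,n,s$, with the following property. Let $u\in L^2(\mathbb R^n)$ be flat and let $N\ge0$. Suppose that $f=(-\Delta)^su$ is a function with $\|f\|_\tau<\infty$ for all $\tau>N$. Then for every integer $m>N+s$,*
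$$\|u\|_{m+s}\le\delta_m\|f\|_{m-s}. \tag{2}$$

**Proof of Theorem 1.** By (1) and flatness, $f=Vu$ satisfies the hypothesis of Proposition 2. On $B_1$ we have $|f|\le2^NA|x|^{-2s}|u|$. Outside $B_1$ the weight in $\|f\|_{m-s}$ decreases with $m$. So there is a $C$, independent of $m$, such that
$$\|u\|_{m+s}\le\delta_m\big(2^NA\,\|u\|_{m+s}+C\big).$$
The norm $\|u\|_{m+s}$ is finite, and $2^NA\delta_m\le\frac12$ for large $m$. Hence
$$\|u\|_{L^2(B_1)}\le\|u\|_{m+s}\le2C\delta_m\longrightarrow0 .$$
Thus $u=0$ on $B_1$. For each $R\ge1$, the function $u(R\,\cdot)$ satisfies the same hypotheses with $AR^N$ in place of $A$. Therefore $u=0$ on every $B_R$. ∎

## 3. A quotient of Gamma functions

Let $G(w)=\Gamma(w)/\Gamma(w+s)$. This function is meromorphic, with poles at $0,-1,-2,\dots$. The Beta integral gives
$$G(w)=\frac1{\Gamma(s)}\int_0^1t^{w-1}(1-t)^{s-1}dt\qquad(\operatorname{Re}w>0). \tag{3}$$

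**Lemma 3.**

(a) *If $\operatorname{Re}w\ge\sigma>0$, then $|G(w)|\le G(\sigma)$. Moreover $G(\sigma)\to0$ as $\sigma\to\infty$.*

(b) *If $\operatorname{Re}w=\frac{j-s}2$ with $j\in\mathbb Z$, then $|G(w)|\le G(\frac{1-s}2)$.*

**Proof.** Part (a) follows from (3) and dominated convergence. It gives (b) for $j\ge1$.

If $j\le0$, then $w$ is not a pole and $\operatorname{Re}w\le-s/2$. Hence $|w+s|\le|w|$, and
$$|G(w)|=\frac{|w+s|}{|w|}\,|G(w+1)|\le|G(w+1)|.$$
Passing from $w$ to $w+1$ raises $j$ by $2$, so finitely many steps lead to the case $j\ge1$. ∎

## 4. Proof of Proposition 2

Fix $P\in\mathcal P$, of degree $k$. For a function $v$ define, whenever the integrals converge absolutely,
$$M_Pv(z)=\int v(x)\,P\Big(\frac x{|x|}\Big)|x|^{-z}\frac{dx}{|x|^n},$$
$$H_v(t)=(4t)^{-k-n/2}\int v(x)P(x)e^{-|x|^2/(4t)}dx,\qquad J_v(z)=\int_0^\infty t^{(k-z)/2}H_v(t)\,\frac{dt}t .$$

Suppose that $\operatorname{Re}z>0$ and that $\|v\|_\tau<\infty$ for all $\tau$ near $\operatorname{Re}z$. Cauchy–Schwarz, applied on $B_1$ and on its complement, gives $\int|v|\,|x|^{-\operatorname{Re}z-n}dx<\infty$. By Fubini's theorem and the substitution $\rho=|x|^2/(4t)$, the integral $J_v(z)$ then converges absolutely, and
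$$J_v(z)=2^{z-k}\,\Gamma\Big(\frac{k+n+z}2\Big)M_Pv(z). \tag{4}$$

**Step 1: $J_u(z)$ and $J_f(z-2s)$ converge absolutely and are holomorphic for $\operatorname{Re}z>-n/2$.**

Both $u$ and $f$ are tempered. By (H), there is a constant $c=c(n,k)$ such that
$$H_u(t)=c\int\hat u\,P\,e^{-t|\xi|^2}d\xi,\qquad H_f(t)=c\int\hat u\,P\,|\xi|^{2s}e^{-t|\xi|^2}d\xi. \tag{5}$$
Since $\hat u\in L^2$, Cauchy–Schwarz gives
$$|H_u(t)|+t^s|H_f(t)|\le Ct^{-k/2-n/4}. \tag{6}$$
So the integrals over $t>1$ converge absolutely for $\operatorname{Re}z>-n/2$.

The integrals over $t<1$ converge absolutely for all large $\operatorname{Re}z$, by (4), and hence for all $z$. This is where flatness is used. The convergence is locally uniform in $z$, which gives holomorphy.

**Step 2: the equation in Mellin variables.**

For $\xi\neq0$,
$$e^{-t|\xi|^2}=\frac1{\Gamma(s)}\int_t^\infty(r-t)^{s-1}|\xi|^{2s}e^{-r|\xi|^2}dr .$$
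Insert this in (5). Since $\hat uPe^{-t|\xi|^2}\in L^1$, Fubini's theorem gives
$$H_u(t)=\frac1{\Gamma(s)}\int_t^\infty(r-t)^{s-1}H_f(r)\,dr. \tag{7}$$

Let $-n/2<\operatorname{Re}z<0$ and $w=(k-z)/2$, so that $\operatorname{Re}w>0$. By (3),
$$\frac1{\Gamma(s)}\int_0^rt^{w-1}(r-t)^{s-1}dt=G(w)\,r^{w+s-1}.$$
Multiply (7) by $t^{w-1}$ and integrate over $t>0$. Fubini's theorem applies because $J_f(z-2s)$ converges absolutely. We obtain
$$J_u(z)=G\Big(\frac{k-z}2\Big)J_f(z-2s). \tag{8}$$

By Step 1 and the identity theorem, (8) holds throughout $\operatorname{Re}z>-n/2$, away from the poles of $G(\frac{k-z}2)$. For $\operatorname{Re}z>N+2s$, a range independent of $P$, we may apply (4) to both sides. This gives
$$M_Pu(z)=4^{-s}\,G\Big(\frac{k-z}2\Big)\,G\Big(\frac{k+n+z}2-s\Big)\,M_Pf(z-2s). \tag{9}$$

**Step 3: Plancherel.**

Take $z=m+s+i\eta$ with $\eta\in\mathbb R$. The two arguments of $G$ in (9) have real parts $\frac{k-m-s}2$ and $\frac{k+n+m-s}2$. Apply Lemma 3(b) to the first and Lemma 3(a) to the second. For all $P$ and $\eta$,
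$$|M_Pu(m+s+i\eta)|\le\delta_m\,|M_Pf(m-s+i\eta)|, \tag{10}$$
where
$$\delta_m=4^{-s}\,G\Big(\frac{1-s}2\Big)\,G\Big(\frac{m+n-s}2\Big)\longrightarrow0 .$$

In the coordinates $x=e^y\theta$, the function $\eta\mapsto M_Pv(\tau+i\eta)$ is the Fourier transform of
$$y\longmapsto e^{-\tau y}\int_{S^{n-1}}v(e^y\theta)P(\theta)\,d\theta.$$
Hence Plancherel's theorem and (S) give
$$\sum_{P\in\mathcal P}\int_{\mathbb R}|M_Pv(\tau+i\eta)|^2d\eta=2\pi\|v\|_\tau^2$$
for $(v,\tau)=(u,m+s)$ and for $(v,\tau)=(f,m-s)$. Squaring (10), integrating in $\eta$ and summing over $P$ yields (2). ∎

This completes the proof of Theorem 1, and so of Rüland's theorem.

**Remark.** Stirling's formula gives $\delta_m=O(m^{-s})$, so (2) gains a positive power of the large parameter for every $s$. The boundary terms in [12, Proposition 1.2] gain the power $2s-\frac12$, with a logarithmic loss in the weight. That exponent is the source of the threshold $s=\frac14$ there.

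## 5. Supplement: a local version

The same method works when the equation holds only near the origin. The one additional device is the subtraction of a Taylor polynomial, as in [8, 10]. The last step is a version of M. Riesz's inversion argument [11].

**Theorem 4.** *Let $u\in H^s(\mathbb R^n)$ be flat. Suppose that $(-\Delta)^su=Vu$ in a neighbourhood of $0$, where $|V|\le A|x|^{-2s}$. Then $u=0$ in $\mathbb R^n$.*

**Proof.** After rescaling, the equation holds in $B_3$. Choose $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and put $v=\chi u$. Then
$$f:=(-\Delta)^sv=Vv+q,\qquad q=(-\Delta)^s(\chi u)-\chi(-\Delta)^su .$$

*(i) The commutator.* We have
$$\hat q(\xi)=(2\pi)^{-n}\int\big(|\xi|^{2s}-|\eta|^{2s}\big)\hat\chi(\xi-\eta)\hat u(\eta)\,d\eta$$
and $\big||\xi|^{2s}-|\eta|^{2s}\big|\le|\xi-\eta|^{2s}+2|\xi-\eta|^s|\eta|^s$. Young's inequality therefore gives $q\in L^2$.

On $B_2$, the singular integral formula for $(-\Delta)^s$ gives
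$$q(x)=c_{n,s}\int_{|y|\ge2}\frac{(1-\chi(y))u(y)}{|x-y|^{n+2s}}\,dy.$$
This integral extends holomorphically to a neighbourhood of $0$ in $\mathbb C^n$.

For $m\ge1$, let $T$ be the Taylor polynomial of $q$ at $0$ of degree at most $m-1$. Cauchy's estimates give $K,\rho>0$, independent of $m$, such that
$$|q-T|\le K^m|x|^m\ \text{ in }B_\rho,\qquad|T|\le K^m|x|^{m-1}\ \text{ outside }B_\rho .$$
Put $g=f-T$. It follows that $\|g\|_\tau<\infty$ for $m-1<\tau<m$, and that
$$\|g\|_{m-s}\le A\|v\|_{m+s}+L^m \tag{11}$$
for some $L\ge1$ independent of $m$.

*(ii) Vanishing near $0$.* Fix $P$ as in Section 4. By homogeneity, $t^{k/2}H_T(t)=\sum_{j=0}^{m-1}c_jt^{j/2}$ for some constants $c_j$. Use (4) for $g$ and (6) for $f$. For $-\frac n2-2s<\operatorname{Re}\zeta<0$, they show that $J_f(\zeta)$ converges absolutely and equals
$$\int_0^1t^{(k-\zeta)/2}H_g(t)\,\frac{dt}t+\sum_{j=0}^{m-1}\frac{2c_j}{j-\zeta}+\int_1^\infty t^{(k-\zeta)/2}H_f(t)\,\frac{dt}t .$$
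This expression is meromorphic in $-\frac n2-2s<\operatorname{Re}\zeta<m$. When $m-1<\operatorname{Re}\zeta<m$, the sum equals $-\int_1^\infty t^{(k-\zeta)/2}H_T(t)\,dt/t$, so the whole expression equals $J_g(\zeta)$.

Step 2 proves (8) for the pair $v,f$ in the strip $-n/2<\operatorname{Re}z<0$. Continuing it to the line $\operatorname{Re}z=m+s$ gives (8), and hence (9), for the pair $v,g$. Step 3 then yields $\|v\|_{m+s}\le\delta_m\|g\|_{m-s}$.

By (11) and absorption, $\|v\|_{m+s}\le L^m$ for large $m$. For $0<r<1/L$,
$$\|u\|_{L^2(B_r)}\le r^m\|v\|_{m+s}\le(rL)^m\longrightarrow0 .$$
So $u=0$ on $B_r$.

*(iii) Vanishing everywhere.* By the equation, the distribution $F=(-\Delta)^su\in H^{-s}$ also vanishes on $B_r$. Thus $H_F(t)$, defined by the distributional pairing, decays faster than any power of $t$ as $t\to0$. The conclusion of Step 1 and identity (8) therefore hold for the pair $u,F$.

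For each integer $j\ge0$ we have $G(-s-j)=0$. So (8) and (4) give $M_Pu(k+2s+2j)=0$. With $x^*=x/|x|^2$, this reads
$$\int|x^*|^{2j}P(x^*)\,\frac{u(x)}{|x|^{n+2s}}\,dx=0 .$$
The products $|y|^{2j}P(y)$ span all polynomials [14, Chapter IV, §2]. The image of the finite measure $u(x)|x|^{-n-2s}dx$ under $x\mapsto x^*$ is supported in $\overline{B_{1/r}}$, and all its moments vanish. By the Weierstrass approximation theorem it is zero. Hence $u=0$. ∎
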